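\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Non-crossing partitions via counting inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\cox}{\operatorname{cox}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ga}{\Gamma}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\C}{\mathsf C}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}

\begin{document}

\begin{abstract}
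We give a short proof of the theorem of Hubery and Krause which identifies the subobjects of a generalised Cartan lattice with its non-crossing partitions. Their use of hereditary algebras is replaced by a count of the inversions lying on either side of a hyperplane. The same count yields Wegener's recent extension to arbitrary Coxeter groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The non-crossing partitions of a Coxeter group are the elements lying below a fixed Coxeter element in the absolute order. Their structure is recursive, in that each of them is again a Coxeter element of a reflection subgroup. For finite groups this goes back to Bessis \cite{Be2003}, and the subgroups are then parabolic. For infinite groups they need not be, which is the source of the difficulty.

Building on work of Ingalls--Thomas \cite{IT2009} and Igusa--Schiffler \cite{IS2010}, Hubery and Krause \cite{HK2016} settled the case of Weyl groups of symmetrisable Kac--Moody algebras. They work with generalised Cartan lattices $(\Ga,E)$, which are root lattices equipped with an Euler form. Our purpose is to give an elementary proof of their main results \cite[Theorems~1.1, 5.2 and 5.6]{HK2016}. The following statement combines Theorems~\ref{th:main} and \ref{th:weyl} below; all terms are explained in the text.

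\begin{thm}[Hubery--Krause]\label{th:intro}
Let $(\Ga,E)$ be a generalised Cartan lattice.
\begin{enumerate}
\item Its subobjects, its real exceptional sequences up to equivalence, and its non-crossing partitions form canonically isomorphic posets
\[ \Sub(\Ga,E)\iso\Exc(\Ga,E)\iso\NC(\Ga,E). \]
\item A morphism $\phi\colon(\Ga',E')\to(\Ga,E)$ embeds the real roots of $\Ga'$ into those of $\Ga$, and $s_a\mapsto s_{\phi(a)}$ extends to an embedding $\phi_*$ of Weyl groups. This restricts to a poset isomorphism from $\NC(\Ga',E')$ onto the interval $[\id,\phi_*(\cox(\Ga'))]$ in $\NC(\Ga,E)$.
\end{enumerate}
\end{thm}

The essential point is that all shortest factorisations of a non-crossing partition into reflections are related by the braid group, and that one of them comes from a simple system. The proof in \cite{HK2016} realises $\Ga$ as the Grothendieck group of an hereditary algebra, lifts factorisations to exceptional sequences of modules, and applies the theory of perpendicular categories. A combinatorial argument is asked for there, just before Lemma~5.1. Affine groups and groups of rank three were later treated geometrically \cite{PS2021,DPS2024}. Very recently Wegener \cite{We2026} dealt with all Coxeter groups of finite rank, by an unfolding which reduces the problem to the theorem of Hubery and Krause. So his proof also rests on representation theory.

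We use instead the following inequality, in which $I(w)$ is the set of positive roots made negative by $w$. If $x$ is a product of reflections whose roots lie in a subspace $U$, and $a$ is a real root outside $U$, then
\[ |I(x)\cap U|<|I(xs_a)\cap(U\oplus\bbR a)|. \]
Its proof is a direct count (Lemma~\ref{le:count}). Now run through a factorisation of the Coxeter element into $n$ reflections, where $n$ is the rank. The count starts at $0$, ends at $n$, and increases at every step, so after $r$ steps it equals $r$. Thus the product of the first $r$ reflections has length $r$ in the canonical generators of the subgroup which they generate, and Theorem~\ref{th:intro} follows quickly.

Beyond the basic properties of root systems we quote two results. One is the theorem of Deodhar and Dyer that reflection subgroups are Coxeter groups. The other is the transitivity of the braid group action for a product of distinct simple reflections; its case of a Coxeter element is also the starting point of \cite{HK2016}. No result of \cite{HK2016} is assumed. In particular, the embedding of Weyl groups, obtained there through the classification of Cartan matrices and an analysis of the affine case, is here a check of the Coxeter relations. In the last section we deduce Wegener's theorem, as well as the correspondence for module categories.

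Several ingredients have precedents. The definitions and the two lemmas of \S\ref{se:lattices} come from \cite[\S\S2--3]{HK2016}, and we include the short proofs. Counting inversions with signs is the idea behind Dyer's twisted length functions \cite{Dy1992}. The subspace $\bbR F$ used below is Gobet's absolute moved space \cite{Go2026}. The passage from a bound on the length in a reflection subgroup to transitivity appears in \cite[Lemma~3.2]{We2026}. What is new, as far as we know, is the inequality and its use to obtain that bound.

\section{Lattices and exceptional sequences}\label{se:lattices}

In this section we fix the terminology, state the results to be quoted, and translate between real exceptional sequences and factorisations into reflections.

\subsection*{Exceptional sequences}

Let $\Ga$ be a free abelian group of finite rank $n$ with a non-degenerate integral bilinear form $\langle-,-\rangle$. Put $(x,y):=\langle x,y\rangle+\langle y,x\rangle$, and extend both forms to $V:=\bbR\otimes\Ga$. We call $a\in\Ga$ a \emph{root} if $\langle a,a\rangle$ is positive and divides $\langle a,x\rangle$ and $\langle x,a\rangle$ for every $x\in\Ga$. The reflection
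\[ s_a(x):=x-\frac{(x,a)}{\langle a,a\rangle}a \]
then preserves $\Ga$ and $(-,-)$. If $a,b$ are roots, then so is $s_b(a)$, because $\langle s_b(a),s_b(a)\rangle=\langle a,a\rangle$ divides $(a,b)$. Its reflection is $s_bs_as_b$.

For a sequence of roots $F=(f_1,\ldots,f_r)$ we write $s_F:=s_{f_1}\cdots s_{f_r}$, and $\bbZ F$ and $\bbR F$ for the spans. The sequence is \emph{exceptional} if $\langle f_i,f_j\rangle=0$ whenever $i>j$. Its Gram matrix is then triangular with positive diagonal, so the $f_i$ are linearly independent. An exceptional sequence is \emph{complete} if $\bbZ F=\Ga$, and \emph{orthogonal} if $\langle f_i,f_j\rangle\le0$ whenever $i\ne j$.

Two sequences of roots are \emph{equivalent}, written $F\sim F'$, if they are related by sign changes of entries and by the mutually inverse \emph{moves}
\[ (e,f)\longmapsto(f,s_f(e))\qquad\text{and}\qquad(e,f)\longmapsto(s_e(f),e) \]
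applied to adjacent entries. For exceptional sequences of length $r$, the classes are the orbits of the group $\{\pm1\}\wr B_r$ considered in \cite{HK2016}, where $B_r$ is the braid group.

\begin{lem}\label{le:basic}
Let $F$ and $F'$ be sequences of roots.
\begin{enumerate}
\item If $F\sim F'$, then $\bbZ F=\bbZ F'$ and $s_F=s_{F'}$. If moreover $F$ is exceptional, then so is $F'$.
\item If $F$ and $F'$ are complete exceptional sequences, then $s_F=s_{F'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each move preserves the span and the product. If $\langle f,e\rangle=0$, then $(e,f)=\langle e,f\rangle$, whence $\langle s_f(e),f\rangle=0=\langle e,s_e(f)\rangle$. The remaining conditions for exceptionality are preserved by bilinearity.

(2) Let $x\in V$ and put $x_i:=s_{f_{i+1}}\cdots s_{f_n}(x)$. Then $s_F(x)-s_{f_i}(x_i)$ is a combination of the $f_j$ with $j<i$, and $x_i-x$ is a combination of those with $j>i$. Therefore
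\[ \langle f_i,s_F(x)\rangle=\langle f_i,s_{f_i}(x_i)\rangle=-\langle x_i,f_i\rangle=-\langle x,f_i\rangle. \]
So $\langle y,s_F(x)\rangle=-\langle x,y\rangle$ for all $x,y$, and this determines $s_F$.
\end{proof}

\subsection*{Real roots and non-crossing partitions}

From now on we fix a complete orthogonal exceptional sequence $E=(e_1,\ldots,e_n)$. The pair $(\Ga,E)$ is called a \emph{generalised Cartan lattice}. Its \emph{Weyl group} $W=W(\Ga,E)$ is generated by the $s_{e_i}$, and its set of \emph{real roots} $\Phi=\Phi(\Ga,E)$ is the union of the $W$-orbits of the $e_i$. For $x\in V$ we write $x>0$ if $x$ is a non-zero, non-negative combination of the $e_i$. The set of \emph{inversions} of $w\in W$ is
\[ I(w):=\{a\in\Phi\mid a>0\text{ and }w(a)<0\}. \]

The integers $c_{ij}:=(e_i,e_j)/\langle e_i,e_i\rangle$ form a symmetrisable generalised Cartan matrix, so we have the following standard facts \cite[Chapters~3 and 5]{Ka1990}. The $s_{e_i}$ are Coxeter generators for $W$, and for $i\neq j$ the product $s_{e_i}s_{e_j}$ has finite order precisely when $c_{ij}c_{ji}<4$. Every real root is positive or negative, and $a\mapsto s_a$ is a bijection from the positive real roots to the reflections of the Coxeter group $W$. Finally, $I(w)$ consists of those positive real roots $a$ for which $ws_a$ is shorter than $w$, and $|I(w)|$ is the Coxeter length of $w$.

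The \emph{absolute length} $\ell(w)$ is the least number of reflections with product $w$. The \emph{absolute order} is given by $u\le w$ if $\ell(w)=\ell(u)+\ell(u^{-1}w)$. We put $c=\cox(\Ga):=s_E$, and define the poset of \emph{non-crossing partitions} to be
\[ \NC(\Ga,E):=\{w\in W\mid w\le c\}. \]

\subsection*{Two results on Coxeter groups}

The braid group acts on sequences of reflections through the moves $(t,u)\mapsto(u,utu)$. Since $s_{s_f(e)}=s_fs_es_f$, two sequences of real roots are equivalent if and only if their sequences of reflections lie in the same orbit.

The first result is due to Igusa and Schiffler \cite{IS2010} for Coxeter elements. A short proof by Coxeter combinatorics, covering the form stated here, was given by Baumeister, Dyer, Stump and Wegener.

\begin{thm}[{\cite[Theorem~1.3 and Lemma~2.1]{BDSW14}}]\label{th:braid}
In a Coxeter system of finite rank, let $w$ be a product of $r$ distinct simple reflections. Then $\ell(w)=r$, and the sequences of $r$ reflections with product $w$ form one orbit of the braid group. \qed
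\end{thm}

The second result holds in any Coxeter group; we state it in terms of roots.

\begin{thm}[Deodhar \cite{De1989}, Dyer {\cite[Theorem~3.3 and Corollary~3.11]{Dy1990}}]\label{th:subgroup}
Let $W'\subseteq W$ be a subgroup generated by finitely many reflections, and put
\[ \Phi':=\{a\in\Phi\mid s_a\in W'\},\qquad \Delta:=\{d\in\Phi'\mid I(s_d)\cap\Phi'=\{d\}\}. \]
Then $\Delta$ is finite, and the $s_d$ with $d\in\Delta$ are Coxeter generators for $W'$. The reflections of this Coxeter system are the $s_a$ with $a\in\Phi'$, and the Coxeter length in it of $w\in W'$ is $|I(w)\cap\Phi'|$. \qed
\end{thm}

We call $\Delta$ the \emph{simple system} of $W'$, and the $s_d$ its \emph{canonical generators}.

\subsection*{Real exceptional sequences}

Take a complete exceptional sequence whose entries are real roots, and delete any number of entries. The result is called a \emph{real exceptional sequence}.

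\begin{lem}\label{le:real}
For a sequence $F$ of $r$ real roots the following are equivalent.
\begin{enumerate}
\item $F$ is a real exceptional sequence.
\item $s_F\le c$ and $\ell(s_F)=r$.
\item $(F,G)\sim E$ for some sequence $G$.
\end{enumerate}
In this case the subspace $\bbR F$ depends only on $s_F$.
\end{lem}

\begin{proof}
(1) $\Rightarrow$ (2): The first move shifts an entry to the left without changing it. So $F$ is the beginning of a complete exceptional sequence $(F,G)$ of real roots. Then $s_Fs_G=c$ by Lemma~\ref{le:basic}, while $\ell(c)=n$ by Theorem~\ref{th:braid}.

(2) $\Rightarrow$ (3): Write $s_F^{-1}c=s_G$ for a sequence $G$ of $n-r$ real roots, and apply Theorem~\ref{th:braid} to $c$.

(3) $\Rightarrow$ (1): This follows from Lemma~\ref{le:basic}~(1).

For the last claim, note that $G$ was chosen using only $s_F$. As $(F,G)$ is exceptional, $\bbR F$ lies in $\{x\in V\mid\langle g,x\rangle=0\text{ for all }g\in G\}$, and both spaces have dimension $r$.
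\end{proof}

By (2), any sequence equivalent to a real exceptional sequence is again real exceptional.

\section{Counting inversions}\label{se:count}

This section contains the new argument. We prove the inequality from the introduction, and use it to find a simple system in each equivalence class of real exceptional sequences.

\subsection*{The inequality}

\begin{lem}\label{le:count}
Let $U\subseteq V$ be a subspace, and let $W_U$ be the group generated by the $s_u$ with $u\in\Phi\cap U$. Let $a\in\Phi\setminus U$ and put $U':=U\oplus\bbR a$. Then for every $x\in W_U$ we have
\[ |I(x)\cap U|<|I(xs_a)\cap U'|. \]
\end{lem}

\begin{proof}
We may assume $a>0$. Put $t:=s_a$, and let $\lambda\colon U'\to\bbR$ be the linear form with kernel $U$ and $\lambda(a)=1$. Both $t$ and $W_U$ preserve $U'$, and $W_U$ also preserves $\lambda$. Consider the finite sets
\[ A:=I(x)\cap U'\qquad\text{and}\qquad B:=I(t)\cap U'. \]
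We split them according to the sign of $\lambda$, writing $A=A_-\sqcup A_0\sqcup A_+$ and $B=B_-\sqcup B_0\sqcup B_+$. Thus $A_0=I(x)\cap U$.

We first claim that
\begin{equation}\label{eq:A}
|A_-|=|A_+|.
\end{equation}
The group $W_U$ permutes the set $P:=\{b\in\Phi\cap U'\mid\lambda(b)>0\}$. For $w\in W_U$ put
\[ \theta(w):=\sum_{b\in P}\big(\sgn b-\sgn w(b)\big), \]
where $\sgn$ is $1$ on positive roots and $-1$ on negative roots. Only finitely many terms are non-zero, and $\theta(vw)=\theta(v)+\theta(w)$ since $w$ permutes $P$. As $W_U$ is generated by involutions, the homomorphism $\theta\colon W_U\to\bbZ$ is zero. In $\theta(x)$ the elements of $A_+$ contribute $2$ each, those of $-A_-$ contribute $-2$ each, and all other terms vanish. This proves \eqref{eq:A}.

Next we claim that
\begin{equation}\label{eq:B}
|B_-|+|B_0|<|B_+|.
\end{equation}
The map $b\mapsto b':=-t(b)$ is an involution of $B$ which fixes $a\in B_+$. The sum $b+b'$ is a multiple of $a$, and a positive one since $b,b'>0$. So $\lambda(b)+\lambda(b')>0$. Hence the involution sends $B_-\sqcup B_0$ into $B_+\setminus\{a\}$, proving \eqref{eq:B}.

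Finally, a positive root $b\in\Phi\cap U'$ belongs to the symmetric difference $A\mathbin{\triangle}B$ if and only if $t(b)$ and $x(b)=xt(t(b))$ have opposite signs, that is, if and only if one of $\pm t(b)$ lies in $I(xt)$. So $|I(xt)\cap U'|=|A\mathbin{\triangle}B|$. Counting $A\setminus B$ where $\lambda\le0$, and $B\setminus A$ where $\lambda>0$, we get
\[ |A\mathbin{\triangle}B|\ge\big(|A_-|+|A_0|-|B_-|-|B_0|\big)+\big(|B_+|-|A_+|\big)>|A_0| \]
by \eqref{eq:A} and \eqref{eq:B}.
\end{proof}

\begin{cor}\label{co:count}
If $F$ is a real exceptional sequence of length $r$, then $|I(s_F)\cap\bbR F|=r$.
\end{cor}

\begin{proof}
Choose $G$ with $(F,G)\sim E$. Let $F_i$ consist of the first $i$ entries of $(F,G)$, and put $m_i:=|I(s_{F_i})\cap\bbR F_i|$. The entries are linearly independent, so Lemma~\ref{le:count} gives
\[ 0=m_0<m_1<\cdots<m_n=|I(c)|=n. \]
Hence $m_r=r$.
\end{proof}

\begin{exm}
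Take $n=3$ with $\langle e_i,e_i\rangle=1$ and $\langle e_i,e_j\rangle=-1$ for $i<j$, so that $W$ has type $\widetilde A_2$. Let $F=(e_1,e_2+e_3)$ and $a=e_2$. Then $s_Fs_a=c$, and in the notation of Lemma~\ref{le:count} for $x=s_F$ and $U=\bbR F$ we have
\[ A_-=\{e_3\},\qquad A_0=\{e_2+e_3,\ e_1+2e_2+2e_3\},\qquad A_+=B=\{e_2\}. \]
Thus $x$ has length four in $W$, but length two in the infinite dihedral group generated by $s_{e_1}$ and $s_{e_2+e_3}$. This is the non-parabolic subgroup of \cite[Example~5.7]{HK2016}.
\end{exm}

\subsection*{Simple systems}

\begin{prop}\label{pr:simple}
Let $F$ and $F'$ be real exceptional sequences with $s_F=s_{F'}$, and let $W'$ be generated by the reflections in their entries. Then $F\sim D\sim F'$ for some ordering $D$ of the simple system of $W'$.
\end{prop}

\begin{proof}
Put $x:=s_F$ and $r:=\ell(x)$. By Lemma~\ref{le:real} both sequences have length $r$ and span the same subspace $U$. Let $\Phi'$ and $\Delta$ be as in Theorem~\ref{th:subgroup}. The image of $w-\id$ lies in $U$ for every $w\in W'$, so $\Phi'\subseteq U$. Corollary~\ref{co:count} now gives $|I(x)\cap\Phi'|\le r$. By Theorem~\ref{th:subgroup} we can therefore write $x=s_D$, where $D$ is a sequence of at most $r$ elements of $\Delta$.

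Since $\ell(x)=r$, the length of $D$ is exactly $r$. So $D$ is real exceptional by Lemma~\ref{le:real}, and in particular its entries are distinct. Theorem~\ref{th:braid}, applied to the Coxeter group $W'$, yields $F\sim D\sim F'$. Moves do not change the group generated by the reflections, so the $s_d$ with $d\in D$ generate $W'$. As they belong to a set of Coxeter generators, $D$ exhausts $\Delta$.
\end{proof}

\begin{cor}\label{co:orthogonal}
Every real exceptional sequence is equivalent to an orthogonal one.
\end{cor}

\begin{proof}
Take $F'=F$ in the proposition, and let $d,d'$ be distinct entries of $D$. One of $\langle d,d'\rangle$ and $\langle d',d\rangle$ is zero, so we need $(d,d')\le0$. Otherwise $s_d(d')=d'-md$ for some integer $m\ge1$. This root is positive by the definition of the simple system, so $d'-d>0$. By symmetry also $d-d'>0$, which is absurd.
\end{proof}

\section{Subobjects and Weyl groups}

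We now prove Theorem~\ref{th:intro}. Given the results of \S\ref{se:count}, this is mostly formal.

\subsection*{Morphisms}

By a \emph{morphism} $\phi\colon(\Ga',E')\to(\Ga,E)$ of generalised Cartan lattices one means a group homomorphism which preserves $\langle-,-\rangle$ and for which $\phi E'$ is real exceptional. It is injective, as the form on $\Ga'$ is non-degenerate. The formula for a reflection gives $\phi s_a=s_{\phi(a)}\phi$. Hence $\phi$ sends real roots to real roots, and it commutes with the moves and with sign changes.

If $F'$ is real exceptional in $\Ga'$, then $(F',G')\sim E'$ for some $G'$, and so
\begin{equation}\label{eq:image}
(\phi F',\phi G')\sim\phi E'.
\end{equation}
Thus $\phi F'$ is real exceptional. It follows that morphisms compose, giving a category in which every morphism is a monomorphism.

\subsection*{The three posets}

The morphisms ending in $(\Ga,E)$ are preordered by setting $\psi\le\phi$ if $\psi$ factors through $\phi$. The associated poset is the poset of subobjects $\Sub(\Ga,E)$. We write $\Exc(\Ga,E)$ for the set of equivalence classes $[F]$ of real exceptional sequences, and put $[G]\le[F]$ if $(G,H)\sim F$ for some $H$. That this is a well-defined partial order will be seen in the following proof.

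\begin{thm}\label{th:main}
For every generalised Cartan lattice $(\Ga,E)$ there are isomorphisms of posets
\[ \Sub(\Ga,E)\iso\Exc(\Ga,E)\iso\NC(\Ga,E), \]
given by $[\phi\colon(\Ga',E')\to(\Ga,E)]\mapsto[\phi E']$ and $[F]\mapsto s_F$.
\end{thm}

\begin{proof}
The second map is well-defined and surjective by Lemmas~\ref{le:basic} and \ref{le:real}, and injective by Proposition~\ref{pr:simple}. Let $F$ and $G$ be real exceptional. If $(G,H)\sim F$, then $s_F=s_Gs_H$ and the absolute lengths add, so $s_G\le s_F$. Conversely, if $s_G\le s_F$, write $s_G^{-1}s_F=s_H$ for a shortest possible sequence $H$ of real roots. Then $(G,H)$ is real exceptional by Lemma~\ref{le:real}, and $(G,H)\sim F$ by Proposition~\ref{pr:simple}. So the relation on $\Exc(\Ga,E)$ corresponds exactly to the absolute order.

Now let $\phi\colon(\Ga',E')\to(\Ga,E)$ and $\psi\colon(\Ga'',E'')\to(\Ga,E)$ be morphisms. If $\psi=\phi\chi$ for a morphism $\chi$, then \eqref{eq:image} with $F'=\chi E''$ shows that $[\psi E'']\le[\phi E']$. Conversely, suppose that $(\psi E'',H)\sim\phi E'$. Applying to $E'$ the operations which turn $\phi E'$ into $(\psi E'',H)$, we obtain a real exceptional sequence $F'$ in $\Ga'$ with $\phi F'=\psi E''$. Define $\chi\colon\Ga''\to\Ga'$ by $\chi E''=F'$. Then $\phi\chi=\psi$, so $\chi$ preserves the forms and is a morphism. Hence the first map is well-defined and is an embedding of posets.

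Finally, each class in $\Exc(\Ga,E)$ contains an orthogonal sequence $D$, by Corollary~\ref{co:orthogonal}. The form is non-degenerate on $\bbZ D$, so $(\bbZ D,D)$ is a generalised Cartan lattice. Its inclusion into $(\Ga,E)$ is a morphism which is sent to $[D]$.
\end{proof}

\subsection*{Functoriality}

\begin{thm}\label{th:weyl}
A morphism $\phi\colon(\Ga',E')\to(\Ga,E)$ restricts to an injection $\Phi(\Ga',E')\to\Phi(\Ga,E)$, and there is a unique group homomorphism $\phi_*\colon W(\Ga',E')\to W(\Ga,E)$ such that $\phi_*(s_a)=s_{\phi(a)}$ for all real roots $a$. This homomorphism is injective and induces an isomorphism of posets
\[ \NC(\Ga',E')\iso\{w\in\NC(\Ga,E)\mid w\le\phi_*(\cox(\Ga'))\}. \]
Under Theorem~\ref{th:main} the latter corresponds to $[F']\mapsto[\phi F']$ and to $[\chi]\mapsto[\phi\chi]$.
\end{thm}

\begin{proof}
The claim about real roots was noted above. Put $d_i:=\phi(e'_i)$. We check that the involutions $s_{d_i}$ satisfy the Coxeter relations of $W(\Ga',E')$. Suppose that $i\ne j$ and that $s_{e'_i}s_{e'_j}$ has finite order $m$. Then $(d_i,d_j)^2<(d_i,d_i)(d_j,d_j)$, so $(-,-)$ is positive definite on the plane $Q$ spanned by $d_i$ and $d_j$. Thus $V$ is the direct sum of $Q$ and its orthogonal complement for $(-,-)$. Both reflections fix the complement pointwise. On $Q$ the element $(s_{d_i}s_{d_j})^m$ is the identity, since $\phi$ intertwines it with $(s_{e'_i}s_{e'_j})^m$.

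We obtain a homomorphism $\phi_*$ sending $s_{e'_i}$ to $s_{d_i}$. The identity $\phi_*(w)\phi=\phi w$ holds for the generators, hence for all $w$. It shows that $\phi_*$ is injective, and that for $a=w(e'_i)$ we have
\[ \phi_*(s_a)=\phi_*(w)s_{d_i}\phi_*(w)^{-1}=s_{\phi(a)}. \]
Uniqueness is clear.

As $\phi$ is a monomorphism, $[\chi]\mapsto[\phi\chi]$ identifies $\Sub(\Ga',E')$ with the poset of subobjects of $(\Ga,E)$ below $[\phi]$. Theorem~\ref{th:main} turns this map into $[F']\mapsto[\phi F']$, and then into $s_{F'}\mapsto s_{\phi F'}=\phi_*(s_{F'})$. It sends $[\phi]$ to $s_{\phi E'}=\phi_*(\cox(\Ga'))$.
\end{proof}

\section{Two consequences}

Neither of the following results is needed above. The first shows that the method is not confined to Weyl groups, and the second returns to representation theory.

\subsection*{Arbitrary Coxeter groups}

\begin{cor}[Wegener \cite{We2026}]
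Let $c$ be a Coxeter element in a Coxeter system $(W,S)$ of finite rank, and let $x\le c$. The shortest factorisations of $x$ into reflections form one orbit of the braid group. The factors of any one of them generate the group $\langle t\mid t\le x,\ t\text{ a reflection}\rangle$, and $x$ is a Coxeter element for the canonical generators of this group.
\end{cor}

\begin{proof}
Write $c=s_1\cdots s_n$ with $S=\{s_1,\ldots,s_n\}$, and let $m_{ij}$ be the order of $s_is_j$. On a real vector space $V$ with basis $E=(e_1,\ldots,e_n)$ define $\langle e_i,e_j\rangle$ to be $-2\cos(\pi/m_{ij})$ for $i<j$, to be $1$ for $i=j$, and to be $0$ for $i>j$, where $\pi/\infty=0$. The reflections $s_{e_i}$ give the geometric representation of $W$, and the facts about positive roots and inversions recalled in \S\ref{se:lattices} hold for its root system \cite[\S\S5.3--5.7]{Hum1990}.

Take condition (2) of Lemma~\ref{le:real} as the definition of a real exceptional sequence. As before, Theorem~\ref{th:braid} gives $(F,G)\sim E$ for such a sequence $F$. The moves preserve exceptionality, so $(F,G)$ is an exceptional basis of $V$ and $\bbR F$ depends only on $s_F$. The proofs of Lemma~\ref{le:count}, Corollary~\ref{co:count} and Proposition~\ref{pr:simple} make no use of integrality, and so apply unchanged. The proposition gives all the assertions, since every reflection $t\le x$ begins a shortest factorisation of $x$.
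\end{proof}

\subsection*{Hereditary algebras}

Let $A$ be a finite dimensional hereditary algebra over a field. With its Euler form and the classes $E$ of the simple modules in a suitable order, the Grothendieck group $K_0(A)$ is a generalised Cartan lattice. A sequence $X=(X_1,\ldots,X_r)$ of finite dimensional indecomposable modules is \emph{exceptional} if $\Hom_A(X_i,X_j)=0$ for $i>j$ and $\Ext^1_A(X_i,X_j)=0$ for $i\ge j$. We write $\underline X$ for its sequence of classes, and $\C(X)$ for its closure under kernels, cokernels and extensions. The following facts are classical; see \cite{CB1992,Ri1994} and \cite[Lemma~8.2]{Ke1996}.
\begin{enumerate}
\item[(a)] The braid group acts on isomorphism classes of exceptional sequences. The action preserves $\C(X)$, and on $\underline X$ it induces the moves of \S\ref{se:lattices} up to sign.
\item[(b)] Every exceptional sequence can be continued to one of length $n$, and those of length $n$ form a single orbit.
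\item[(c)] A module without self-extensions is determined by its class.
\end{enumerate}
From these we recover the correspondence of \cite{IT2009,IS2010} in the form of \cite[Theorem~1.2]{HK2016}.

\begin{cor}
The assignment $\C(X)\mapsto s_{\underline X}$ is an isomorphism from the poset of subcategories $\C(X)$, ordered by inclusion, to $\NC(K_0(A),E)$. Exceptional sequences $X$ and $Y$ lie in the same orbit of the braid group if and only if $s_{\underline X}=s_{\underline Y}$.
\end{cor}

\begin{proof}
By (a), (b) and Lemma~\ref{le:real}, the sequences $\underline X$ are, up to signs, precisely the real exceptional sequences. So the elements $s_{\underline X}$ are precisely the non-crossing partitions, and by (a) they are constant on orbits.

Suppose that $s_{\underline X}\le s_{\underline Y}$. By Theorem~\ref{th:main}, (a) and (c), the sequence $X$ is the beginning of $\sigma Y$ for some braid $\sigma$. Hence $\C(X)\subseteq\C(Y)$, and $X\cong\sigma Y$ when $s_{\underline X}=s_{\underline Y}$.

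Conversely, suppose that $\C(X)\subseteq\C(Y)$, and continue $Y$ to an exceptional sequence $(Y,Z)$ of length $n$. As $A$ is hereditary, the functors $\Hom_A(Z_i,-)$ and $\Ext^1_A(Z_i,-)$ vanish on $\C(Y)$. So $(X,Z)$ is exceptional, and $s_{\underline Y}s_{\underline Z}=c=s_{\underline X}s_{\underline Z}v$ for some $v\in W$, with absolute lengths adding on both sides. Thus $s_{\underline Y}=s_{\underline X}(s_{\underline Z}vs_{\underline Z}^{-1})$, and $s_{\underline X}\le s_{\underline Y}$.
\end{proof}

\end{document}
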